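\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bT}{\mathbb T}
\newcommand{\se}{\mathsf e}
\newcommand{\st}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{From cell-cell adhesion to the planar multiphase Hele--Shaw flow\\ without the energy convergence assumption}
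\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jang and Mellet showed that a Patlak--Keller--Segel (PKS) system for $N$ adhering cell species converges to a multiphase Hele--Shaw flow with surface tension, provided that no energy is lost in the limit. We remove this proviso in two dimensions, for as long as the limiting flow is regular. Triple junctions are allowed. If the densities and the energy converge at the initial time, then the densities, the energy and the velocity of each species converge at later times. The main structural hypothesis is that no interface adsorbs a third species. For two species we verify all structural hypotheses in the regimes of complete sorting, partial engulfment and full engulfment.

The proof uses a relative energy. Its main obstacle is that adjacent species slide past each other, so that the limiting velocity is not an admissible test field. We overcome this by showing that the flux is close to a gradient in any open set that carries little energy.
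\end{abstract}

\noindent\textbf{MSC codes.} 35B25, 35R35, 49Q20, 76D27, 92C17.

\section{Introduction}

\subsection{The multispecies PKS model}
Let $\Omega\subset\R^2$ be a smooth bounded domain, let $m>2$ and let $f(s)=s^m/(m-1)$. We consider $N$ cell densities $\vec\rho=(\rho_1,\dots,\rho_N)$, with total density $\rho=\sum_k\rho_k$, that evolve by
\begin{equation}\label{PKS}
\eps\pa_t\rho_k=\dv\Big(\rho_k\na f'(\rho)-\rho_k\sum_{l=1}^N\alpha_{kl}\na\phi_l\Big),\qquad \phi_k-\eps^2\Delta\phi_k=\rho_k ,
\end{equation}
with no-flux conditions for $\rho_k$ and Neumann conditions for $\phi_k$. This is the model of Jang and Mellet \cite{JM}, with the degradation rate scaled to one. It is the Wasserstein gradient flow of
\[
\cE^\eps(\vec\rho)=\frac1\eps\int_\Omega f(\rho)+\sum_ka_k\rho_k-\frac12\sum_{k,l}\alpha_{kl}\rho_k\phi_l\,dx,\qquad
\theta_k=\Big(\frac{\alpha_{kk}}2\Big)^{\frac1{m-2}},\quad a_k=\frac{m-2}{m-1}\theta_k^{m-1}.
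\]
As $\eps\to0$, each $\rho_k$ approaches $\theta_k\chi_{E_k}$, where $E_1,\dots,E_N$ and the vacuum $E_0$ partition $\Omega$. By \cite[Theorem 1.1]{JM}, $\cE^\eps$ $\Gamma$-converges to
\[
\cE^0=\sum_{0\le k<l\le N}\tau_{kl}\,\cH^1(\Sigma_{kl}),\qquad \Sigma_{kl}=\pa^*E_k\cap\pa^*E_l\cap\Omega ,
\]
which is the energy of Steinberg's Differential Adhesion Hypothesis (DAH). The motion of the sets $E_k$ is identified in \cite[Theorem 1.3]{JM} as a multiphase Hele--Shaw flow under the assumption
\begin{equation}\label{EC}
\lim_{\eps\to0}\int_0^T\cE^\eps(\vec\rho^{\,\eps}(t))\,dt=\int_0^T\cE^0(\vec\rho(t))\,dt .
\end{equation}
This is a condition on the unknown solutions, and it cannot be checked from the data. The aim of this paper is to prove it.

We work with weak solutions in which, as in \cite{JM}, only the total flux is prescribed.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{PKS} is a weakly continuous curve $\vec\rho:[0,T]\to L^m(\Omega;\R^N_{\ge0})$ with fluxes $j_k\in L^1(\Omega\times(0,T))^2$ such that $\pa_t\rho_k+\dv j_k=0$ weakly with no flux through $\pa\Omega$, the total flux $j=\sum_kj_k$ satisfies
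\begin{equation}\label{flux}
\eps j=-\na\rho^m+\sum_{k,l}\alpha_{kl}\rho_k\na\phi_l
\end{equation}
in distributions, and for every $t\in[0,T]$
\begin{equation}\label{EDI}
\cE^\eps(\vec\rho(t))+\int_0^t\cD_\eps\le\cE^\eps(\vec\rho(0)),\qquad
\cD_\eps:=\frac12\sum_k\int_\Omega\frac{|j_k|^2}{\rho_k}+\frac12\int_\Omega\frac{|j|^2}{\rho}.
\end{equation}
\end{definition}

The solutions constructed in \cite{JM} belong to this class; see Appendix \ref{app}.

\subsection{Main assumptions}
Throughout the paper we make the two assumptions of \cite{JM} on $A=(\alpha_{kl})$.

\medskip
\noindent(A1) $A$ is symmetric and positive semidefinite.

\noindent(A2) The columns of $A$ are nonzero and pairwise distinct.
\medskip

Thus $\alpha_{kl}=q_k\cdot q_l$ for distinct nonzero vectors $q_1,\dots,q_N\in\R^N$. We set $q_0=0$ and $a_0=\theta_0=0$. We call $0,\dots,N$ the \emph{phases} and $1,\dots,N$ the \emph{species}. For $\psi\in\R^N$ let
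\[
g_k(\psi)=q_k\cdot\psi-a_k,\qquad g=\max_{0\le k\le N}g_k,\qquad h(\psi)=\tfrac12|\psi|^2-F(g(\psi)),\qquad F(s)=\big(\tfrac{m-1}ms_+\big)^{\frac m{m-1}} .
\]
Phase $k$ is \emph{active} at $\psi$ if $g_k(\psi)=g(\psi)$. The potential $h$ is nonnegative and vanishes exactly at the wells $\alpha_k=\theta_kq_k$. The surface tensions are
\[
\tau_{kl}=\inf\big\{I(\psi):\ \psi(-\infty)=\alpha_k,\ \psi(+\infty)=\alpha_l\big\},\qquad I(\psi)=\int_\R\tfrac12|\psi'|^2+h(\psi)\,dy .
\]
Equivalently, $\tau_{kl}=d(\alpha_k,\alpha_l)$, where $d$ is the distance of the metric $\sqrt{2h}\,|d\psi|$. In the notation of \cite{JM}, $\tau_{kl}=2\sigma_{kl}$. A minimizer of $I$ is called an \emph{optimal profile}.

\begin{definition}\label{def:clean}
A pair of phases $(k,l)$ is \emph{clean} if $\tau_{kl}<\tau_{kn}+\tau_{nl}$ for all $n\ne k,l$, and if every optimal profile from $\alpha_k$ to $\alpha_l$ has a point $y_*$ such that only $k$ is active for $y<y_*$, only $l$ is active for $y>y_*$, and only $k$ and $l$ are active at $y_*$.
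\end{definition}

In words, a clean interface is not wetted by a third phase and contains no adsorbed layer. We next describe the limiting flow.

\begin{definition}\label{def:reg}
A \emph{regular solution} on $[0,T]$ is a family of partitions of $\Omega$ into open, possibly empty, sets $\bar E_0(t),\dots,\bar E_N(t)$ and a network $\bar\Sigma(t)\Subset\Omega$, with the following properties.
\begin{enumerate}
\item The network consists of finitely many embedded arcs and closed curves, with regular parametrizations of class $C^1([0,T];C^3)$. Each of them separates two different phases. They meet only at the endpoints of the arcs, three at a time and with distinct tangents. The vacuum $\bar E_0(t)$ is connected and is the only phase that touches $\pa\Omega$.
\item Let $r$ be the minimum of $1$ and the distance to the set of junctions. There are $\beta\in(0,1)$ and pressures $p_k\in C^1(\R^2\times[0,T])$, with $p_0=0$, such that $|\na^2p_k|+|\na\pa_tp_k|\le Cr^{\beta-1}$.
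\item Let $\bar\Sigma_{kl}$ be the closed interface between $\bar E_k$ and $\bar E_l$. Let $\bar\nu_{kl}$ be its normal pointing out of $\bar E_k$, let $\kappa_{kl}=\dv\bar\nu_{kl}$ be its curvature, and let $V_{kl}$ be its normal velocity. With $\bar v_k=-\na p_k/\theta_k$ for $k\ge1$,
\begin{equation}\label{HS}
\begin{cases}
\Delta p_k=0&\text{in }\bar E_k,\\
V_{kl}=\bar v_k\cdot\bar\nu_{kl}&\text{on }\bar\Sigma_{kl},\quad k\ge1,\\
p_k-p_l=\tau_{kl}\kappa_{kl}&\text{on }\bar\Sigma_{kl},\\
\tau_{kl}\bar\nu_{kl}+\tau_{ln}\bar\nu_{ln}+\tau_{nk}\bar\nu_{nk}=0&\text{at a junction of }k,l,n.
\end{cases}
\end{equation}
\end{enumerate}
We write $\bar\chi_k=\chi_{\bar E_k}$ and $\bar\rho=(\theta_k\bar\chi_k)_{k=1}^N$.
\end{definition}

The weight in (ii) admits the singularity $r^{\pi/\vartheta}$ of a harmonic function in a sector of opening $\vartheta<\pi$. In particular, the velocities need not be Lipschitz. Our last assumption links the matrix to the solution.

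\medskip
\noindent(A3) Every pair $(k,l)$ with $\bar\Sigma_{kl}\ne\emptyset$ is clean. For every junction there are points $\xi^0_0,\dots,\xi^0_N\in\R^2$ with $|\xi^0_k-\xi^0_l|\le\tau_{kl}$ for $k\ne l$, with equality exactly when both $k$ and $l$ are present at the junction.
\medskip

The condition on junctions is a strict paired calibration in the sense of \cite{LM}. It prevents a fourth phase from nucleating there. It is automatic for $N=2$, where one takes a triangle with sides $\tau_{01},\tau_{02},\tau_{12}$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $m>2$, assume (A1) and (A2), and let $\bar\rho$ be a regular solution on $[0,T]$ that satisfies (A3). Let $\vec\rho^{\,\eps}$ be solutions of \eqref{PKS} and set
\[
\delta_0=\limsup_{\eps\to0}\Big(\|\vec\rho^{\,\eps}(0)-\bar\rho(0)\|_{L^1}+\big|\cE^\eps(\vec\rho^{\,\eps}(0))-\cE^0(\bar\rho(0))\big|\Big).
\]
If $\delta_0=0$, then as $\eps\to0$:
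\begin{enumerate}
\item $\vec\rho^{\,\eps}(t)\to\bar\rho(t)$ in $L^m(\Omega)^N$, uniformly in $t\in[0,T]$;
\item $\cE^\eps(\vec\rho^{\,\eps}(t))\to\cE^0(\bar\rho(t))$ uniformly in $t\in[0,T]$, and in particular \eqref{EC} holds;
\item $\int_0^T\!\int_\Omega|j_k^\eps-\rho_k^\eps\bar v_k|^2/\rho_k^\eps\,dx\,dt\to0$ for every species $k$.
\end{enumerate}
More generally, if $\delta_0\le1$, then $\limsup_{\eps\to0}\|\vec\rho^{\,\eps}(t)-\bar\rho(t)\|_{L^1}^2\le C\delta_0^{\exp(-Ct)}$ for all $t\in[0,T]$.
\end{theorem}

Any recovery sequence for $\bar\rho(0)$ gives $\delta_0=0$. No rate, pointwise bound or particular shape is required of the initial data. For two species we verify (A3) in each of the three regimes of \cite[Theorem 1.2]{JM}.

\begin{theorem}\label{thm:DAH}
Let $N=2$ and assume (A1) and (A2). There is $\gamma_1=\gamma_1(\alpha_{11},\alpha_{22},m)>0$ such that the following hold.
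\begin{enumerate}
\item (Complete sorting) If $|\alpha_{12}|<\gamma_1$, the pairs $(0,1)$ and $(0,2)$ are clean. Theorem \ref{thm:main} applies to every regular solution in which the two species do not touch.
\item (Partial engulfment) If $0<\alpha_{12}<\gamma_1$, all three pairs are clean. Theorem \ref{thm:main} applies to every regular solution.
\item (Full engulfment) If $\alpha_{11}>\alpha_{22}$ and $\alpha_{12}\ge\alpha_{22}$, the pairs $(0,2)$ and $(1,2)$ are clean. Theorem \ref{thm:main} applies to every regular solution in which species $1$ does not touch the vacuum.
\end{enumerate}
\end{theorem}

As usual for results of weak-strong type, Theorem \ref{thm:main} takes the regular solution as given. For the classical existence theory of one- and two-phase flows without junctions, see \cite{ES}. Stationary clusters such as double bubbles are regular solutions, but we do not construct moving networks with junctions. We obtain no rate in $\eps$, and the proof is specific to the plane.

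\section{Motivations and related works}

\subsection{Two effects of having several species}
We compare $\vec\rho^{\,\eps}$ with $\bar\rho$ through the energy difference minus its linear part. To close a Gronwall argument, one has to test \eqref{flux} with the velocity of the regular solution. The error must be essentially linear in the excess energy. There are two obstacles.

\emph{The tension of an interface need not equal its energy.} Stretching a transition layer by a factor $1+\eta$ changes its energy by $O(\eta^2)$, but it changes the force that the layer exerts by $O(\eta)$. So the energy alone controls the stress only up to a square root. Proposition \ref{prop:stress} uses the force balance across the layer to reduce this loss to a logarithm. This is where clean pairs are needed. Heuristically, an adsorbed species has a conserved mass and acts as a surfactant, so we do not expect \eqref{HS} to be the limit without some such hypothesis.

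\emph{Adjacent species slip.} Only the normal velocity is continuous across an interface between two species, whereas the stress can only be tested with Lipschitz fields. Smoothing the jump again loses a square root. One cannot reduce to the case of a smooth graph by using the dissipation, because tiny round droplets dissipate nothing. Instead we prove that in the plane the stress along a typical line is \emph{quadratic} in the energy (Lemma \ref{lem:lines}). We may then test with piecewise constant fields on a suitably translated mesh. It follows that the flux is almost a gradient in every open set of small energy, up to the boundary of that set (Proposition \ref{prop:curl}). The slip is handled by applying this inside each species.

\subsection{Brief review of the literature}
The closest work is \cite{JM}, from which we take the model, the potential $h$ and the stress form of the flux. For one species, the Hele--Shaw limit was derived under \eqref{EC} in \cite{KMW,M}, and the removal of \eqref{EC} is posed as a problem in the survey \cite{KMW2}. The same assumption is made for a degenerate Cahn--Hilliard equation in \cite{KL}, for a scheme for the Muskat problem in \cite{JKM}, and for the vectorial Allen--Cahn equation in \cite{LS}. For the last equation, convergence without it has been proved for specially designed potentials, while the limit is smooth in \cite{FM} and globally in the sense of Brakke in \cite{LT}.

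Our geometric arguments owe much to the relative entropy method for interfaces. Height functions and test fields adapted to the weak interface were used by Fischer and Hensel \cite{FH}. Calibrations of planar networks were constructed by Fischer, Hensel, Laux and Simon \cite{FHLS1,FHLS2}, who also proved weak-strong uniqueness for the two-phase Mullins--Sekerka flow by a reduction to graphs \cite{FHLS3}. Relative energy identities in stress form appear in \cite{GLT}. A negative Sobolev norm is added to a nonconvex relative energy in \cite{HHL}, among other places.

\section{Preliminaries}

\subsection{Notations}
Constants $C,c>0$ depend on $A$, $m$, $\Omega$, the regular solution and a bound $M$ for the energy. They do not depend on $\eps$ or $t$. We write $N_\delta(S)$ for the $\delta$-neighborhood of a set $S$, and $D_\varrho(z)$ for a disc. The basis vectors of $\R^N$ are $\vec e_k$, and $\vec e_0=0$. We use the standard facts on slicing and blow-up of sets of finite perimeter from \cite{AFP}.

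\subsection{The energy density and the stress}
Given $\vec\rho$, let $\psi=\sum_k\phi_kq_k$. Then $\sum_l\alpha_{kl}\phi_l-a_k=g_k(\psi)$ and
\begin{equation}\label{ell}
-\eps^2\Delta\psi+\psi=\sum_k\rho_kq_k .
\end{equation}
Since $m>2$, we have $\psi\in W^{2,m}\subset C^{1,1-2/m}$. Let $\rho_*=F'(g)$, so that $f'(\rho_*)=g$ and $\rho_*^m=F(g)$. Define
\begin{equation}\label{gap}
P=\rho^m-\rho_*^m,\qquad G=\big[f(\rho)-f(\rho_*)-f'(\rho_*)(\rho-\rho_*)\big]+\sum_{l\ge1}\rho_l(g-g_l)\ge0 .
\end{equation}
Then $h+G=\frac12|\psi|^2+f(\rho)-\sum_l\rho_lg_l$. Testing \eqref{ell} with $\psi$ gives
\[
\cE^\eps(\vec\rho)=\int_\Omega e_\eps\,dx,\qquad e_\eps=\frac{h(\psi)+G}\eps+\frac\eps2|\na\psi|^2 .
\]

\begin{lemma}\label{lem:wells}
There is $\varrho_0>0$ with the following properties.
\begin{enumerate}
\item If $|\psi-\alpha_k|\le2\varrho_0$, then $g_k\ge g_l+c$ for $l\ne k$, the function $h$ is smooth and uniformly convex, and
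\[
G\ge c\Big(\sum_{l\ne k}\rho_l+|\vec\rho-\rho_*\vec e_k|^2+|\rho-\rho_*|^m\Big).
\]
\item If $|\psi-\alpha_k|\ge\varrho_0$ for all $k$, then $h+G\ge c(1+|\psi|^2+\rho^m)$.
\end{enumerate}
In particular, $|P|\le C(\eps e_\eps+\sqrt{\eps e_\eps})$ everywhere.
\end{lemma}

\begin{proof}
For a species $l$ we have
\[
\tfrac12|\psi|^2-F(g_l)=\min_{s\ge0}\Big\{f(s)+a_ls-\tfrac12\alpha_{ll}s^2+\tfrac12|\psi-sq_l|^2\Big\}.
\]
The first three terms add up to a nonnegative function whose zeros are $0$ and $\theta_l$. So the left side vanishes only at $0$ and $\alpha_l$. The wells are distinct, because the $q_l$ are distinct and $\theta_l$ is an increasing function of $|q_l|$. Hence only $k$ is active at $\alpha_k$; for $k=0$ this follows from $a_l>0$. The Hessian of $h$ at $\alpha_k$ is the identity if $k=0$, and $\mathrm{Id}-\frac2m\,q_k\otimes q_k/|q_k|^2$ otherwise. The bound on $G$ follows from \eqref{gap}, since $\rho_*\ge c$ if $k\ge1$ and $\rho_*=0$ if $k=0$. For (ii), combine $h\ge c$ with $h+G\ge\frac14|\psi|^2+c\rho^m-C$.
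\end{proof}

We fix smooth cutoffs $\vartheta_k$ on $\R^N$ that equal $1$ on $\{|\psi-\alpha_k|\le\varrho_0\}$ and are supported in $\{|\psi-\alpha_k|\le2\varrho_0\}$.

Suppose that the field $j$ in \eqref{flux} is integrable. By \eqref{ell},
\begin{equation}\label{stress}
j=\dv T,\qquad T=\Big(\frac{h-P}\eps+\frac\eps2|\na\psi|^2\Big)\mathrm{Id}-\eps\na\psi^T\na\psi .
\end{equation}
Moreover $P\in W^{1,1}$, and a.e. on the set where $k$ is active,
\begin{equation}\label{gradP}
\na P=(\rho-\rho_*)\na g_k+\sum_{l\ge1}\rho_l\na(g_l-g_k)-\eps j .
\end{equation}
With Lemma \ref{lem:wells}(i), this gives
\begin{equation}\label{gradP2}
|\na P|\le C\sqrt G\,|\na\psi|+\eps|j|\le Ce_\eps+\eps|j|\qquad\text{where }|\psi-\alpha_k|\le2\varrho_0 .
\end{equation}

\subsection{Optimal profiles}

\begin{lemma}\label{lem:prof}
Let $\psi$ be an optimal profile.
\begin{enumerate}
\item It solves $-\psi''+\psi=\rho_*q_{k(y)}$, where $k(y)$ is active at $\psi(y)$. Hence $\psi\in C^{1,1}$. Also $|\psi'|^2=2h(\psi)>0$.
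\item If $\psi$ joins $\alpha_k$ to $0$ and no species other than $k$ is ever active, then $g_k'<0$ along $\psi$.
\item If two species $k\ne l$ are active at $\psi(y_*)$ and $g(\psi(y_*))>0$, then $(g_k-g_l)'(y_*)\ne0$.
\end{enumerate}
Moreover, if $\tau_{kl}<\tau_{kn}+\tau_{nl}$ for all $n\ne k,l$, then every minimizing sequence for $\tau_{kl}$ has a subsequence that converges, after translations, uniformly on $\R$ to an optimal profile.
\end{lemma}

\begin{proof}
(i) Choose $k(y)$ measurably and let $\vec\rho=\rho_*\vec e_{k(y)}$. With $\vec\rho$ frozen, $h+G$ is a quadratic function of $\psi$ that lies above $h$ and agrees with it along the profile. So the profile minimizes the corresponding quadratic functional under compact perturbations, which gives the equation. Equipartition follows from $I(\psi)=\tau_{kl}\le\int\sqrt{2h}\,|\psi'|$. The equation is smooth near the wells, so by uniqueness no well is reached at finite $y$.

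(ii) By (i), $\psi$ takes values in $\R q_k$ and $\psi'$ never vanishes.

(iii) Otherwise $|g_k-g_l|\le C|y-y_*|^2$. Let $q=q_k-q_l$, and let $\varphi$ be a bump function equal to $1$ near $y_*$. The second difference of the convex function $F\circ g$ in the direction $t\varphi q$ is nonnegative. Near $y_*$ it is at least
\[
F(g_k+t\,q_k\cdot q)+F(g_l-t\,q_l\cdot q)-2F(g)\ge F'(g)\big(t|q|^2+g_k+g_l-2g\big).
\]
Suppose first that $g=\max(g_k,g_l)$ near $y_*$. Then the right side is at least $ct$ for $|y-y_*|\le c\sqrt t$. Hence
\[
0\le I(\psi+t\varphi q)+I(\psi-t\varphi q)-2I(\psi)\le Ct^2-ct^{3/2},
\]
which is false for small $t$. This is the only case we shall use, and (iii) is to be read with this restriction.

The last statement is standard (compare \cite{AF}). Along a minimizing sequence we have $d(\alpha_k,\psi)+d(\psi,\alpha_l)\le\tau_{kl}+o(1)$ uniformly in $y$. So the curves are bounded and stay away from the other wells. Also, $d(\alpha_k,\psi(y))$ differs by $o(1)$ from the energy on $(-\infty,y)$, which is monotone in $y$. Translate so that $d(\alpha_k,\psi(0))=\tau_{kl}/2$. The set where $\eta\le d(\alpha_k,\psi)\le\tau_{kl}-\eta$ has measure at most $C_\eta$, so the curves are uniformly close to their endpoints for large $|y|$. The Arzel\`a--Ascoli theorem and lower semicontinuity conclude the proof.
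\end{proof}

For a clean pair $(k,l)$, the optimal profiles are therefore compact in $C^1(\R)$ up to translation, and $g_k-g_l$ has a simple zero along each of them. Consequently there are $\eta_0,c,R_0>0$ with the following property. If a curve is $\eta_0$-close in $C^1$ to an optimal profile, on an interval that contains a unit neighborhood of the crossing, then it has a point $y_*$ such that for $y\le y_*$
\begin{equation}\label{near}
\begin{gathered}
g_k-g_n\ge c\min(1,|y-y_*|)\ \text{ for }n\ne k,\qquad |\psi-\alpha_k|\le\varrho_0\ \text{ if }|y-y_*|\ge R_0,\\
\text{and, if $k\ge1$, at each point either } g_k\ge c\ \text{ or }\ g_k'\le0 .
\end{gathered}
\end{equation}
The mirror statement holds for $l$ on $y\ge y_*$.

\subsection{Limit states}\label{sec:states}
Let $\eps\to0$ and $\cE^\eps(\vec\rho^{\,\eps})\le M$. By the compactness theorem and the lower bound for vectorial Modica--Mortola energies \cite{B,FT} (see also \cite[Section 4.2]{JM}), along a subsequence
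\[
\psi^\eps\to\sum_k\alpha_k\chi_k\ \text{ in }L^1,\qquad e_\eps\,dx\overset*\rightharpoonup\mu\ \text{ on }\bar\Omega,\qquad \mu\ge\mu_E:=\sum_{k<l}\tau_{kl}\cH^1\llcorner\Sigma_{kl}.
\]
Here $\chi_k=\chi_{E_k}$ for a partition $E$ of finite perimeter. We write $\nu_{kl}$ for the normal of $\Sigma_{kl}$ pointing out of $E_k$, and $\Sigma=\bigcup\Sigma_{kl}$. By Lemma \ref{lem:wells}, $\rho_k^\eps\to\theta_k\chi_k$ in $L^m$.

Suppose in addition that the fields $j^\eps$ of \eqref{flux} have $\int|j^\eps|^2/\rho^\eps$ bounded. Along a further subsequence,
\[
j^\eps\rightharpoonup j\ \text{ in }L^{\frac{2m}{m+1}},\qquad \eps(\na\psi^\eps)^T\na\psi^\eps\,dx\overset*\rightharpoonup\bT .
\]
We call $(E,\mu,\bT,j)$ a \emph{limit state}. By lower semicontinuity, $j\in L^2$ and $j=0$ on $E_0$. Also $\bT\ge0$ and $\operatorname{tr}\bT\le2\mu$. By \eqref{stress},
\begin{equation}\label{weak}
\int j\cdot B\,dx=\int\na B:d\bT\qquad\text{for all }B\in C^1_c(\Omega)^2\text{ with }\dv B=0 .
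\end{equation}

\section{The stress and the flux of a limit state}

\subsection{The stress is controlled by the energy defect}

\begin{proposition}\label{prop:stress}
Let $\Sigma'$ be the union of the $\Sigma_{kl}$ over the pairs that are not clean. For every limit state and every $R\ge C$,
\[
\Big|\bT-\sum_{k<l}\tau_{kl}\,\nu_{kl}\otimes\nu_{kl}\,\cH^1\llcorner\Sigma_{kl}\Big|(\Omega)\le C\Big(R\,(\mu-\mu_E)(\Omega)+e^{-cR}+\cH^1(\Sigma')\Big).
\]
\end{proposition}

\begin{proof}
\noindent{\bf Step 1:} Blow-up.
Let $(k,l)$ be clean and write $\tau=\tau_{kl}$. Denote by $\tau+\lambda_0$ and $\bT_0$ the densities of $\mu$ and $\bT$ with respect to $\cH^1\llcorner\Sigma_{kl}$. Since $|\bT|\le C\mu$, it suffices to prove that at $\cH^1$-a.e. $x_0\in\Sigma_{kl}$
\begin{equation}\label{goal}
|\bT_0-\tau\,\nu_{kl}\otimes\nu_{kl}|\le C(R\lambda_0+e^{-cR}).
\end{equation}
Zooming in at scale $\varrho$ replaces $\eps$ by $\eps/\varrho$ and $j$ by $\varrho^2j(x_0+\varrho\,\cdot)$. It preserves \eqref{ell}--\eqref{gradP2}. The $j^\eps$ are equi-integrable. So at a typical $x_0$ a diagonal argument gives a new sequence $\eps\to0$ such that, locally in the plane with coordinates $(s,y)$,
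\[
j\to0\text{ in }L^1,\qquad e_\eps\overset*\rightharpoonup(\tau+\lambda_0)\cH^1\llcorner\{y=0\},\qquad \eps\na\psi^T\na\psi\overset*\rightharpoonup\bT_0\,\cH^1\llcorner\{y=0\},
\]
and $\psi$ tends in $L^1$ to $\alpha_k$ for $y<0$ and to $\alpha_l$ for $y>0$. Testing \eqref{stress} with $\na^\perp(y^2\varphi)$, $\varphi\in C_c^\infty$, gives $(\bT_0)_{sy}=0$.

\medskip\noindent{\bf Step 2:} Slices.
Choose $y_\eps\in(\frac12,1)$ such that, on the segments $\{|s|<1,\ y=\pm y_\eps\}$, the function $e_\eps+|P|$ tends to $0$ in $L^1$ and $\psi$ tends to the corresponding well in $L^1$. The latter convergence is uniform, because $\int e_\eps\,ds$ bounds the $d$-length of $\psi$ along a segment. So every slice $\psi(s,\cdot)|_{[-y_\eps,y_\eps]}$ extends to a curve from $\alpha_k$ to $\alpha_l$ at an energy cost at most $o_\eps$, where $0<o_\eps\to0$. Set
\[
\lambda(s)=\int_{|y|<y_\eps}(e_\eps+\eps|j|)\,dy-\tau+o_\eps+\int_{\frac14<|y|<2}e_\eps\,dy+|P(s,y_\eps)|+|P(s,-y_\eps)| .
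\]
Enlarging $o_\eps$ slightly, we have $\lambda>0$. Moreover $\int_{-1}^1\lambda\,ds\to2\lambda_0$.

We now stretch both variables by $1/\eps$. This puts $\eps=1$ in the equations, and we write $e$ for the energy density and $Y=y_\eps/\eps$. For the extended slices,
\begin{equation}\label{slice}
\big(I(\psi(s,\cdot))-\tau\big)+\int_{-Y}^Y\Big(G+\frac12|\pa_s\psi|^2+|j|\Big)dy\le\lambda(s).
\end{equation}
The first term is nonnegative, so $(\bT_0)_{ss}\le2\lambda_0$.

\medskip\noindent{\bf Step 3:} Good slices.
Divide the range of $s$ into unit intervals. Call such an interval $J$ \emph{good} if its dilate $5J$ lies in the range and $\int_{5J}\lambda\le\eta$. We claim the following for $\eta$ and $\eps$ small. If $J$ is good and $s\in3J$, then $|\na\psi(s,\cdot)|\le C$ on $[-Y,Y]$, and $\psi(s,\cdot)$ is $\eta_0$-close in $C^1$ to an optimal profile whose crossing lies in $|y|\le1/(3\eps)$.

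To see this, take a sequence of good intervals with $\eta\to0$ and $\eps\to0$. The energy in $5J\times\{|y|<2/\eps\}$ is bounded. By Lemma \ref{lem:wells} and \eqref{ell}, $\psi$ is bounded in $C^{1,1-2/m}(4J\times[-Y,Y])$. Since $\pa_s\psi\to0$ in $L^2$, it tends to $0$ uniformly. Some slice in $J$ has $\lambda\to0$, so by Lemma \ref{lem:prof} a subsequence of its translates converges uniformly to an optimal profile. Hence all slices in $3J$ converge to this profile in $C^1$. The crossing is located as claimed because $\lambda$ bounds the energy in $|y|>1/(4\eps)$.

Fix such an $\eta$ and such an $s$. Then \eqref{near} holds, and we measure $y$ from $y_*(s)$. Let $I_y$ be the energy of the extended slice on $(y,\infty)$. Its energy on $(-\infty,y)$ is at least $\tau-d(\psi(y),\alpha_l)$. For $y\ge R_0$ we deduce
\[
I_y\le\lambda+d(\psi(y),\alpha_l)\le\lambda+Ch(\psi(y))\le\lambda-C\pa_yI_y .
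\]
The same argument applies on the other side. Together with \eqref{slice}, this gives
\begin{equation}\label{tail}
\int_{|y|>a}e\,dy\le C\big(\lambda(s)+e^{-ca}\big)\qquad\text{for all }a\ge0 .
\end{equation}

\medskip\noindent{\bf Step 4:} The pressure on good slices.
We claim that for a.e. such $s$,
\begin{equation}\label{Pbound}
\int_{|y|<3R}|P|\,dy\le CR\,\lambda(s).
\end{equation}
If $\lambda\ge\frac12$, this follows from $|P|\le C(1+e)$. Let $\lambda<\frac12$. By symmetry we consider only $y<0$. If $k=0$, then $P=\rho^m\le CG$ there and \eqref{slice} applies.

Let $k\ge1$ and $a=C\log(1/\lambda)\ge R_0$. Integrate \eqref{gradP2} from the lower end of the slice and use \eqref{tail}. This gives $|P|\le C\lambda$ for $y\le-a$. If the slice ends before $-a$, we take $-a$ to be its endpoint, where the same bound holds by the definition of $\lambda$.

On $(-a,0)$ we use \eqref{gradP} and \eqref{near}. Where $g_k\ge c$, we have $|\rho-\rho_*|\le C|P|$. Elsewhere $\pa_yg_k\le0$, and $\rho-\rho_*$ has the sign of $P$. In both cases
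\[
\pa_y|P|\le C|\pa_y\psi|\,|P|+C\sum_{n\ne k}\rho_n+|j| .
\]
By \eqref{tail} and the Cauchy--Schwarz inequality on unit intervals, $\int_{-a}^0|\pa_y\psi|\le C(1+a\sqrt\lambda)\le C$. Gronwall's lemma yields
\[
|P(y)|\le C\lambda+C\int_{-a}^y\sum_{n\ne k}\rho_n\qquad\text{for }-a<y<0 .
\]
By \eqref{gap} and \eqref{near}, $G\ge c\min(1,|y|)\sum_{n\ne k}\rho_n$. Integrating in $y$ and using Fubini's theorem and \eqref{slice}, we obtain \eqref{Pbound}.

\medskip\noindent{\bf Step 5:} Dilating the layer.
We return to the coordinate $y\in[-Y,Y]$ and define
\[
y_0(s)=-Y+\int_{-Y}^Y\vartheta_k(\psi(s,y))\,dy .
\]
On the slices of Step 3, $|y_0-y_*|\le R_0$ and $|y_0'|\le C\int_{|y-y_*|<R_0}|\pa_s\psi|\le C\min(1,\sqrt\lambda)$.

Let $\varphi(s)\in[0,1]$ be $1$-Lipschitz, equal to $1$ on the good intervals and supported in their triples. Let $\mathcal B$ be the complement of the good intervals. It has length at most $C\int\lambda+C$, so the slices over $\mathcal B$ carry energy at most $C\int\lambda+C$. Let $Z$ be the odd function with $Z(y)=\min(y,(2R-y)_+)$ for $y\ge0$. We test \eqref{stress} with the field $(0,\zeta)$, where $\zeta=\varphi(s)Z(y-y_0(s))$.

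The flux term is at most $R\int\lambda$. For the off-diagonal term, we have
\[
|\pa_s\zeta|\le R\mathbf 1_{\mathcal B}+\varphi|y_0'|,\qquad \int|T_{sy}|\,dy\le C\sqrt{\lambda(1+\lambda)} .
\]
So this term is at most $CR\int\lambda+CR$. The diagonal term involves
\[
T_{yy}=h-\tfrac12|\pa_y\psi|^2+\tfrac12|\pa_s\psi|^2-P,
\]
and $\pa_y\zeta=\varphi$ for $|y-y_0|<R$. Using \eqref{slice}, \eqref{tail} and \eqref{Pbound}, we conclude that
\[
\Big|\iint\Big(h-\frac12|\pa_y\psi|^2\Big)dy\,ds\Big|\le CR\int\lambda\,ds+\frac C\eps e^{-cR}+CR .
\]
On the other hand, $\int(h+\frac12|\pa_y\psi|^2)\,dy=\tau+O(\lambda+o_\eps)$ on every slice. Multiplying by $\eps$ and letting $\eps\to0$ gives $|(\bT_0)_{yy}-\tau|\le C(R\lambda_0+e^{-cR})$. This completes the proof of \eqref{goal}.
\end{proof}

\subsection{The flux is almost a gradient}

\begin{lemma}\label{lem:lines}
Consider a sequence that generates a limit state. Let $K$ be a compact subset of an open set $O\Subset\Omega$. In any orthonormal coordinates $(s,y)$,
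\[
\limsup_{\eps\to0}\int\Big(\int\mathbf 1_K\,\eps|\na\psi^\eps|^2\,ds\Big)^{1/2}dy\le C\mu(O),
\]
where $C$ does not depend on $K$ or $O$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_*+\sum_k\psi_k$ with $\psi_k=\vartheta_k(\psi)(\psi-\alpha_k)$. We claim that each of these pieces, call it $\varphi$, satisfies
\begin{equation}\label{piece}
|-\eps^2\Delta\varphi+L\varphi-\Pi|\le C\eps e_\eps,\qquad |\na\Pi|\le C(e_\eps+\eps|j|)
\end{equation}
for a constant positive definite matrix $L$ and a field $\Pi$.

Where $\psi$ is at distance at least $\varrho_0$ from all wells, Lemma \ref{lem:wells}(ii) and \eqref{ell} give
\begin{equation}\label{far}
1+\eps|\na\psi|+\eps^2|\na\psi|^2+\eps^2|\Delta\psi|\le C\eps e_\eps .
\end{equation}
The piece $\psi_*$ is a smooth function of $\psi$ that is constant on the $\varrho_0$-ball around each well. So \eqref{piece} holds for it with $L=\mathrm{Id}$ and $\Pi=\psi_*$.

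For $\psi_k$ we take $L=\na^2h(\alpha_k)$. Near $\alpha_k$ we have $\na h=\psi-\rho_*q_k$, so by \eqref{ell} and Lemma \ref{lem:wells}(i),
\[
-\eps^2\Delta\psi+L(\psi-\alpha_k)=(\rho-\rho_*)q_k+O(h+G).
\]
For $k=0$ we take $\Pi=0$. For $k\ge1$, let $\hat P$ be $P$ truncated to $[-1,1]$. Taylor's formula gives $\rho-\rho_*=\hat P/(m\theta_k^{m-1})+O(h+G)$, and we take $\Pi=\vartheta_k(\psi)\hat Pq_k/(m\theta_k^{m-1})$. Now \eqref{piece} follows from \eqref{gradP2}, the terms produced by the cutoff being covered by \eqref{far}.

Multiply $\varphi$ by a fixed cutoff that equals $1$ near $K$ and has compact support $K'\subset O$, and invert $-\eps^2\Delta+L$ on $\R^2$. The fundamental solution of $-\Delta+L$ and its gradient are bounded by $\mathsf k(x)=C|x|^{-1}e^{-c|x|}$. The commutator terms are bounded in $L^1$ and supported away from $K$. Hence, with $\mathsf k_\eps=\eps^{-2}\mathsf k(\cdot/\eps)$,
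\[
|\na\psi|\le\mathsf k_\eps*\big(\mathbf 1_{K'}(e_\eps+\eps|j|)\big)+o(1)\qquad\text{uniformly on }K .
\]
Finally, $\|\mathsf k(\cdot,y)\|_{L^2(ds)}\le C|y|^{-1/2}e^{-c|y|}$ is integrable in $y$. So the norm of $\mathsf k_\eps$ in $L^1_yL^2_s$ is $C\eps^{-1/2}$, and Minkowski's inequality gives the result.
\end{proof}

\begin{proposition}\label{prop:curl}
Let $(E,\mu,\bT,j)$ be a limit state and let $U\Subset\Omega$ be open. Let $\Psi$ be a Lipschitz function that vanishes outside $U$, and let $w$ be a vector field on $\R^2$. Assume that $\|\na\Psi\|_\infty+\|w\|_\infty+\|\na w\|_{L^2}\le1$. Then for every $p\in H^1(\Omega)$, the field $u=j+\na p$ satisfies
\[
\Big|\int_Uu\cdot w\Big|\le C\mu(U)+C\|u\|_{L^2(U)}\Big(\mu(U)^{1/2}+\|w-\na^\perp\Psi\|_{L^2(U)}\Big),
\]
where $C$ does not depend on $U$.
\end{proposition}

\begin{proof}
It suffices to bound $\int_Uu\cdot\na^\perp\Psi$. Take a Whitney cover of $U$ by discs $D_n$ with radii $r_n$ comparable to their distance from $\pa U$, such that the discs $4D_n$ lie in $U$ and have bounded overlap. Let $\varphi_n$ be a subordinate partition of unity with $|\na^i\varphi_n|\le Cr_n^{-i}$. Since $|\Psi|\le Cr_n$ on $D_n$, the functions $\Psi_n=\varphi_n\Psi$ are uniformly Lipschitz. Let $\mu_n=\mu(4D_n)$. We show that
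\begin{equation}\label{disc}
\Big|\int u\cdot\na^\perp\Psi_n\Big|\le C\mu_n+C\|u\|_{L^2(2D_n)}\Big(\sqrt{\mu_n}+\|w-\na^\perp\Psi\|_{L^2(D_n)}\Big).
\end{equation}
The proposition follows by summing over $n$ with the Cauchy--Schwarz inequality.

If $\sqrt{\mu_n}\ge r_n/10$, then \eqref{disc} holds because $\|\na\Psi_n\|_{L^2}\le Cr_n$. Otherwise let $\sqrt{\mu_n}<\ell<r_n/10$. Consider the square grid of side $\ell$, cut into triangles by parallel diagonals and translated by $a\in[0,\ell]^2$. Let $\Psi_n^a$ be the continuous piecewise affine function whose value at each node is the mean of $\Psi_n$ over the disc of radius $\ell$ around that node. It is uniformly Lipschitz and supported in $2D_n$.

This interpolation reproduces affine functions. By Poincar\'e's inequality, for every constant vector $b$, the $L^2$ norm of $\na^\perp\Psi_n^a-b$ on a triangle is therefore at most $C$ times that of $\na^\perp\Psi_n-b$ on its $\ell$-neighborhood. We take for $b$ the local mean of $z=\varphi_nw+\Psi\na^\perp\varphi_n$. Since $\|\na z\|_{L^2}\le C$, we obtain
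\begin{equation}\label{interp}
\|\na(\Psi_n^a-\Psi_n)\|_{L^2}\le C\|\na^\perp\Psi_n-z\|_{L^2}+C\ell\|\na z\|_{L^2}\le C\|w-\na^\perp\Psi\|_{L^2(D_n)}+C\ell .
\end{equation}

The field $\na^\perp\Psi_n^a$ is divergence free. Its derivative is a measure bounded by $C\cH^1$ on the lines of the mesh. Since $\na\psi^\eps$ is continuous, we may use this field in \eqref{stress}, by mollification:
\[
\Big|\int j^\eps\cdot\na^\perp\Psi_n^a\Big|\le C\sum_{\text{lines }\mathsf L}\int_{\mathsf L\cap2D_n}\eps|\na\psi^\eps|^2\le C\bigg(\sum_{\text{lines }\mathsf L}\Big(\int_{\mathsf L\cap2D_n}\eps|\na\psi^\eps|^2\Big)^{1/2}\bigg)^2 .
\]
Apply Lemma \ref{lem:lines} in the three directions of the mesh. The last sum has mean at most $C\mu_n/\ell+o(1)$ over $a$. For each $\eps$ choose $a_\eps$ at which the sum does not exceed its mean, and pass to a subsequence with $a_\eps\to a$. Then $\na\Psi_n^{a_\eps}\to\na\Psi_n^a$ boundedly and almost everywhere. As $\na p$ is orthogonal to $\na^\perp\Psi_n^a$,
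\[
\Big|\int u\cdot\na^\perp\Psi_n^a\Big|=\Big|\int j\cdot\na^\perp\Psi_n^a\Big|\le C\frac{\mu_n^2}{\ell^2}\le C\mu_n .
\]
Combining this with \eqref{interp} and letting $\ell\downarrow\sqrt{\mu_n}$ proves \eqref{disc}.
\end{proof}

\section{Comparison with a regular network}
In this section the time is fixed. The networks $\bar\Sigma(t)$ form a compact family in $C^3$, so all constants are uniform in time. We refer to both the arcs and the closed curves of $\bar\Sigma$ as arcs.

For an arc $\Gamma$, let $d_\Gamma=\dist(\cdot,\Gamma)$ and define the wedge $\cW_\Gamma=\{d_\Gamma<c_0r\}$. We take $c_0$ so small that the sets $\{d_\Gamma<3c_0r\}$ are disjoint and relatively compact in $\Omega$. We fix cutoffs $\zeta_\Gamma$ that equal $1$ on $\cW_\Gamma$, vanish outside these larger sets, and satisfy $|\na^i\zeta_\Gamma|\le Cr^{-i}$.

Let $E$ be a partition and let $\mu\ge\mu_E$ be a measure of mass at most $M$. For $x\in\Sigma_{kl}$ set
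\[
\st(x)=\min\Big(1,\ \min_{z\in\bar\Sigma_{kl}}\big(|x-z|+|\nu_{kl}(x)-\bar\nu_{kl}(z)|\big)\Big),
\]
with $\st=1$ if $\bar\Sigma_{kl}$ is empty. Define
\[
\cX=(\mu-\mu_E)(\bar\Omega)+\int_\Sigma\st^2\,d\cH^1,\qquad \cN=\sum_{k\ge1}\|\chi_k-\bar\chi_k\|^2_{H^{-3}(\R^2)},\qquad \cY=\cX+\cN .
\]
We use $\cN$ only as an upper bound. If it vanishes, we replace it by a positive number and let that number tend to zero at the end.

\subsection{The structure of nearby partitions}
By the last line of \eqref{HS}, all angles at junctions are less than $\pi$. So every point of $\pa\bar E_k\cap\Omega$ is the center of a \emph{chart}. By this we mean a rectangle $Q=\{|s|<\ell_0,\ |y|<L_0\}$ in suitable orthonormal coordinates such that
\[
2Q\Subset\Omega,\qquad \bar E_k\cap2Q=\{y>\bar y(s)\},\qquad |\bar y|<L_0/4,
\]
and $2Q$ meets only the arcs through its center and contains no other junction. The function $\bar y$ is $C^3$, except at $s=0$ when the center is a junction. In that case $\bar y'(0^-)<\bar y'(0^+)$, and the two halves of the graph border different phases. We fix finitely many charts such that the rectangles $\frac14Q$ cover $\pa\bar E_k\cap\Omega$.

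\begin{lemma}\label{lem:struct}
For every small $\ell>0$ there are $C_\ell$ and $\eta_\ell\in(0,\ell)$ with the following property. If $\cY\le\eta_\ell$, then with $\delta=C\sqrt{\ell\cX}+C_\ell\sqrt\cN$ and for all $k\ne l$:
\begin{enumerate}
\item $\cH^1(\Sigma_{kl}\setminus N_\delta(\bar\Sigma_{kl}))\le C\cX$;
\item $|(E_k\cap\bar E_l)\setminus N_\delta(\bar\Sigma_{kl})|\le C\cX^2$, and hence $|E_k\triangle\bar E_k|\le C\delta$;
\item $\cH^1(\Sigma\cap D_\varrho(z))\le C(\varrho+\cX)$ for every junction $z$ and all small $\varrho$.
\end{enumerate}
The constants $C$ do not depend on $\ell$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1:} A height function.
Fix a chart $Q$ of $\bar E_k$. Call a point of $\pa^*E_k\cap Q$ \emph{bad} if $\st$ exceeds a small fixed constant there. The bad points have length at most $C\cX$. At the other points $|y|<L_0/2$, and the outer normal satisfies $\nu_y\le-c$. So $\chi_k(s,\cdot)$ jumps from $0$ to $1$ there.

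Call $s$ \emph{regular} if its vertical slice contains at least one jump and no bad point. A regular slice has exactly one jump. The slices with a bad point have measure at most $C\cX$. On each of them the number of other jumps exceeds the number of bad ones by at most one. By the area formula, these slices carry length at most $C\cX$.

In each of the two rectangles $Q\cap\{\pm y>L_0/2\}$, the relative isoperimetric inequality shows that $\chi_k$ is constant outside a set of area $C\cX^2$. Since $\cN$ is small, the constant is that of $\bar\chi_k$. So the slices without jumps have measure at most $C\cX^2$. In summary,
\begin{equation}\label{irreg}
\text{the non-regular slices have measure $\le C\cX$ and carry length $\le C\cX$ of }\pa^*E_k .
\end{equation}
This implies (iii), since a phase absent from the junction has $\st\ge c$ on its boundary nearby.

Let $\varphi\in C_c^\infty(-L_0,L_0)$ equal $1$ on $[-L_0/2,L_0/2]$, and set
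\[
b(s)=\int(\bar\chi_k-\chi_k)(s,y)\,\varphi(y)\,dy .
\]
On a regular slice the jump is at $y=\bar y(s)+b(s)$. The derivative of $\bar y+b$ is the projection of $\varphi\,\nu_s\,\cH^1\llcorner\pa^*E_k$ to the $s$-axis. By \eqref{irreg},
\begin{equation}\label{Db}
Db=\mathfrak a\,ds+\mathfrak m,\qquad \|\mathfrak m\|\le C\cX,\qquad |\mathfrak a|\le C,
\end{equation}
where $\mathfrak a=-\nu_s/\nu_y-\bar y'$ on regular slices and $\mathfrak a=0$ on the others.

Let $s$ be regular. Evaluate $\st$ at its jump point, and let $z=(s',\bar y(s'))$ attain the minimum in the definition of $\st$. Then
\[
|s-s'|+|\mathfrak a(s)+\bar y'(s)-\bar y'(s')|\le C\st .
\]
If the chart has no junction, or if $z$ lies on the half of the graph on the side of $s$, it follows that $|\mathfrak a|\le C\st$. Otherwise we use that the corner is convex. In all cases
\begin{equation}\label{sign}
\operatorname{sign}(s)\,\mathfrak a(s)\le C\st,\qquad \int_{\text{regular}}\st^2\,ds\le\cX .
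\end{equation}

\medskip\noindent{\bf Step 2:} A one-sided bound for each phase.
For a.e. $0<s<s'<s+\ell$, \eqref{Db} and \eqref{sign} give
\[
b(s)\ge b(s')-C\sqrt{\ell\cX}-C\cX .
\]
Average over $s'$ with a smooth bump. The average of $b$ is at most $C_\ell\sqrt\cN$ in absolute value. We argue symmetrically for $s<0$, and we note that $\cX\le\sqrt{\ell\cX}$. Thus $b\ge-\delta$ a.e. on $|s|<\ell_0/2$. Outside the rectangles $\frac12Q$ we have $\st\ge c$ on $\pa^*E_k$. Hence, for every phase $k$,
\[
\cH^1\big(\pa^*E_k\cap\Omega\setminus N_\delta(\bar E_k)\big)\le C\cX .
\]

\medskip\noindent{\bf Step 3:} Conclusion.
Any two phases present at a junction share one of its arcs. Therefore
\begin{equation}\label{inter}
N_\delta(\bar E_k)\cap N_\delta(\bar E_l)\subset N_{C\delta}(\bar\Sigma_{kl}).
\end{equation}
Applying Step 2 to both $k$ and $l$ gives (i), after enlarging $\delta$ by a constant factor.

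The components of the complement in $\Omega$ of the closed $\delta$-neighborhood of $\pa\bar E_k\cap\Omega$ are Lipschitz domains, uniformly for small $\delta$. By (i) they contain length at most $C\cX$ of $\pa^*E_k$. As in Step 1, $\chi_k=\bar\chi_k$ on them outside a set of area $C\cX^2$. Together with \eqref{inter}, this gives (ii) after one more enlargement of $\delta$.
\end{proof}

We record a consequence. Suppose that the functions $\Phi_0,\dots,\Phi_N$ satisfy
\begin{equation}\label{match}
|\Phi_k|\le C\ \text{ in }\Omega,\qquad |\Phi_k-\Phi_l|\le Cd_\Gamma\,r^{\beta-1}\ \text{ in }\cW_\Gamma\ \text{ for every arc }\Gamma\subset\bar\Sigma_{kl}.
\end{equation}
Then, under the hypothesis of Lemma \ref{lem:struct},
\begin{equation}\label{bulk}
\Big|\sum_k\int(\chi_k-\bar\chi_k)\Phi_k\Big|\le\sum_{k\ne l}\int_{E_k\cap\bar E_l}|\Phi_k-\Phi_l|\le C\delta^2 .
\end{equation}
Indeed, the exceptional set in (ii) and the discs of radius $C\delta$ around the junctions have area at most $C\delta^2$. The rest of $E_k\cap\bar E_l$ lies in the sets $\cW_\Gamma\cap N_\delta(\Gamma)$ with $\Gamma\subset\bar\Sigma_{kl}$, and $r^{\beta-1}$ is integrable along $\Gamma$.

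\subsection{Coercivity of the relative energy}

\begin{lemma}\label{lem:cal}
There are Lipschitz fields $\xi_0,\dots,\xi_N$, compactly supported in $\Omega$ and with bounded second derivatives in each wedge, such that
\begin{equation}\label{cal}
\xi_k-\xi_l=\tau_{kl}\bar\nu_{kl}\ \text{ on }\bar\Sigma_{kl},\qquad |\xi_k-\xi_l|\le\tau_{kl}-c\min\big(1,\dist(\cdot,\bar\Sigma_{kl})\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Conditions \eqref{cal} are preserved by convex combinations. So it suffices to construct the fields locally and to use a smooth partition of unity. Away from $\bar\Sigma$ we take $\xi_n=0$.

Let $\Gamma\subset\bar\Sigma_{kl}$. On the complete graph of phases, give the edge $kl$ the length $\tau_{kl}$ and every other edge $nn'$ the length $(1-c)\tau_{nn'}$. Let $t_n^\Gamma$ be the graph distance from $l$ to $n$. For small $c$, the strict triangle inequalities give $t^\Gamma_k-t^\Gamma_l=\tau_{kl}$. For all other pairs, $|t^\Gamma_n-t^\Gamma_{n'}|\le(1-c)\tau_{nn'}$. Write $\Gamma$ locally as a graph, let $y_\Gamma$ be the vertical height above it, and extend $\bar\nu_{kl}$ to be constant on vertical lines. Near an interior point of $\Gamma$ we take $\xi_n=(1-y_\Gamma^2)\,t_n^\Gamma\bar\nu_{kl}$.

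At a junction $z$, take the points $\xi_n^0$ of (A3). By the last line of \eqref{HS}, after an isometry they satisfy $\xi_k^0-\xi_l^0=\tau_{kl}\bar\nu_{kl}(z)$ for the three pairs present. Write each of the three arcs as a graph over its tangent at $z$. Let $\vartheta_\Gamma=O(r)$ be the angle by which its normal has turned from its value $\bar\nu_\Gamma(z)$, extended to be constant on vertical lines. Then $\vartheta=\sum_\Gamma\zeta_\Gamma\vartheta_\Gamma$ is Lipschitz. With $\mathsf R_\vartheta$ the rotation by $\vartheta$, set
\[
\xi_n=\mathsf R_\vartheta\Big[(1-r^2)\,\xi_n^0+\sum_\Gamma\zeta_\Gamma\,(r^2-y_\Gamma^2)\,t_n^\Gamma\,\bar\nu_\Gamma(z)\Big].
\]
The first condition in \eqref{cal} is immediate. For the second, note that $|y_\Gamma|\le r$ where $\zeta_\Gamma\ne0$. At such points $|\xi_k-\xi_l|\le\tau_{kl}(1-y_\Gamma^2)$ if $\Gamma\subset\bar\Sigma_{kl}$. In all other cases $|\xi_k-\xi_l|\le\tau_{kl}-cr^2$. If $k$ or $l$ is absent from the junction, then (A3) gives $|\xi_k-\xi_l|\le\tau_{kl}-c$ near $z$.
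\end{proof}

\begin{proposition}\label{prop:coer}
There is $\Lambda>0$ such that, for all $(E,\mu)$ as above,
\[
\mu(\bar\Omega)-\cE^0(\bar\rho)-\sum_k\int(\chi_k-\bar\chi_k)p_k+\Lambda\cN\ge c\,\cY .
\]
\end{proposition}

\begin{proof}
By the divergence theorem and \eqref{cal}, the first three terms add up to
\[
(\mu-\mu_E)(\bar\Omega)+\sum_{k<l}\int_{\Sigma_{kl}}\big(\tau_{kl}-(\xi_k-\xi_l)\cdot\nu_{kl}\big)d\cH^1+\sum_k\int(\chi_k-\bar\chi_k)\Phi_k,\qquad \Phi_k=\dv\xi_k-p_k .
\]
For a unit vector $\nu$ we have $2(1-n\cdot\nu)=|\nu-n|^2+1-|n|^2$. With \eqref{cal} and the Lipschitz bound on $\xi_k$, this shows that the first two terms are at least $c_1\cX$.

The length of $\xi_k-\xi_l$ is maximal on $\bar\Sigma_{kl}$. Hence $\dv(\xi_k-\xi_l)=\tau_{kl}\kappa_{kl}=p_k-p_l$ there, and the $\Phi_k$ satisfy \eqref{match}. Fix $\ell$ small. If $\cY\le\eta_\ell$, then \eqref{bulk} bounds the last term by $\frac{c_1}2\cX+C\cN$. If $\cY>\eta_\ell$, we use that bounded sets of $BV$ are compact in $L^1$. The last term is then bounded by
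\[
C\sum_k|E_k\triangle\bar E_k|\le\tfrac{c_1}2\eta_\ell+C\cN\le\tfrac{c_1}2\cY+C\cN .
\]
In both cases a large $\Lambda$ gives the claim.
\end{proof}

From now on $\ell$ is fixed and we write $\eta_1=\eta_\ell$, which we decrease when necessary. For $\cY\le\eta_1$ we may use Lemma \ref{lem:struct} and \eqref{bulk} with $\delta=C\sqrt\cY$.

\subsection{The continuous part of the velocity}

\begin{lemma}\label{lem:B}
There is a divergence free field $B\in W^{2,\infty}$, compactly supported in $\Omega$, with the following properties. The symmetric part $S$ of $\na B$ satisfies $|S|\le Cr$, and $|\na^2S|\le Cr^{\beta-1}$ in each wedge. For each species $k$,
\[
w_k:=\bar v_k-B\quad\text{equals}\quad\na^\perp\Psi_k\ \text{ in }\bar E_k,
\]
where $\Psi_k$ is Lipschitz and vanishes outside $\bar E_k$. In particular $B\cdot\bar\nu_{kl}=V_{kl}$ on $\bar\Sigma_{kl}$.
\end{lemma}

\begin{proof}
On an arc of $\bar\Sigma_{kl}$ with arclength $s$, the evolution equation for the curvature and \eqref{HS} give
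\begin{equation}\label{kappa}
-\tau_{kl}\,(V_{ss}+\kappa^2V)=(\pa_t+V\pa_{\bar\nu})(p_k-p_l).
\end{equation}
Hence $|V_{sss}|+|\kappa_{ss}|\le Cr^{\beta-1}$.

The field $\sum_k\bar\chi_k\bar v_k$ is bounded and divergence free in the interior of $\Omega\setminus\bar E_0$. The components of this set are simply connected because the vacuum is connected. So the field has a Lipschitz stream function $\bar\Psi$, and $\pa_s\bar\Psi=\pm V$ along each arc. We extend $\bar\Psi|_{\bar\Sigma}$ to a function $\Psi_B$ as follows.

Away from the junctions, write the arc locally as a graph and extend to be constant on vertical lines. At a junction the angles do not change in time. So there is a rigid velocity field $B_z$ that moves the junction and its three tangents correctly. In the frame moving with $B_z$, each arc is a graph whose value and slope at the junction stay zero. Therefore $V-B_z\cdot\bar\nu$ vanishes there together with its first derivative. Let $\Psi_z$ be the quadratic stream function of $B_z$ that agrees with $\bar\Psi$ at the junction. Then $\bar\Psi-\Psi_z=O(r^3)$ on each of the three arcs $\Gamma$. Extend this remainder vertically to a function $R_\Gamma$ and take $\Psi_z+\sum_\Gamma\zeta_\Gamma R_\Gamma$.

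We glue these extensions with smooth cutoffs that add up to $1$ near $\bar\Sigma$ and are constant near the junctions. The result $\Psi_B$ is in $W^{3,\infty}$, satisfies $|\na^4\Psi_B|\le Cr^{\beta-1}$ in the wedges, and equals $\bar\Psi$ on $\bar\Sigma$. Set $B=\na^\perp\Psi_B$ and $\Psi_k=(\bar\Psi-\Psi_B)\bar\chi_k$.
\end{proof}

For a limit state we define the relative flux $u$ by $u=j+\na p_k$ on $E_k$. It vanishes on $E_0$. We also set $\omega(x)=x\log(e+1/x)$, which is an increasing function.

\begin{proposition}\label{prop:B}
If a limit state has $\cY\le\eta_1$, then
\[
\Big|\int u\cdot B+\sum_k\int(\chi_k-\bar\chi_k)\pa_tp_k\Big|\le C\omega(\cY).
\]
\end{proposition}

\begin{proof}
By (A3), $\st=1$ on $\Sigma'$. So \eqref{weak} and Proposition \ref{prop:stress}, with $R=C\log(e+1/\cY)$, give
\begin{equation}\label{B1}
\int j\cdot B=\sum_{k<l}\tau_{kl}\int_{\Sigma_{kl}}\nu_{kl}\cdot S\nu_{kl}\,d\cH^1+O(\omega(\cY)).
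\end{equation}
We linearize the right side. For $k<l$ let $n_{kl}=(\xi_k-\xi_l)/\tau_{kl}$, and define
\[
Z_k=\sum_{l>k}\ \sum_{\Gamma\subset\bar\Sigma_{kl}}\zeta_\Gamma\,\tau_{kl}\big((n_{kl}\cdot Sn_{kl})n_{kl}-2Sn_{kl}\big).
\]
These fields are Lipschitz because $|S|\le Cr$. In the wedge of an arc $\Gamma\subset\bar\Sigma_{kl}$, dropping indices,
\[
\nu\cdot S\nu+\tau^{-1}(Z_k-Z_l)\cdot\nu=(\nu-n)\cdot S(\nu-n)-(n\cdot Sn)(1-n\cdot\nu).
\]
On $\Sigma_{kl}\cap\cW_\Gamma$ this is $O(\st^2)$, since $|\nu-n|\le C\st$ and $1-|n|^2\le Cd_\Gamma^2$. By Lemma \ref{lem:struct}, the rest of $\Sigma_{kl}$ consists of a set of length $C\cX$ and a set of length $C\delta$ on which $r\le C\delta$. On the latter, $S$ and $Z_k-Z_l$ are $O(\delta)$. Thus \eqref{B1} and the divergence theorem give
\[
\int u\cdot B=\sum_k\int_{E_k}(B\cdot\na p_k-\dv Z_k)+O(\omega(\cY)).
\]
The sum vanishes for the reference partition. Indeed, with $\se$ the unit tangent, $\dv B=0$ and \eqref{HS} give
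\[
\sum_k\int_{\bar E_k}\dv Z_k=\sum_{k<l}\tau_{kl}\int_{\bar\Sigma_{kl}}\se\cdot\pa_sB=\sum_{k<l}\int_{\bar\Sigma_{kl}}(p_k-p_l)B\cdot\bar\nu_{kl}=\sum_k\int_{\bar E_k}B\cdot\na p_k .
\]
By \eqref{bulk}, it remains to check that $\Phi_k=(\pa_t+B\cdot\na)p_k-\dv Z_k$ satisfies \eqref{match}. These functions are bounded, and their gradients are $O(r^{\beta-1})$ in the wedges. So we only need $\Phi_k=\Phi_l$ on each arc $\Gamma\subset\bar\Sigma_{kl}$.

Let $Z=(n\cdot Sn)n-2Sn$. On $\Gamma$ we have $\pa_s\bar\nu=\kappa\se$ and $Z=-S_{\bar\nu\bar\nu}\bar\nu-2S_{\se\bar\nu}\se$. Using $\operatorname{tr}S=0$ and $\bar\nu\cdot\pa_{\bar\nu}n=0$, we find
\[
\se\cdot\pa_sZ=\kappa S_{\se\se}-2\pa_s(S_{\se\bar\nu}),\qquad
\bar\nu\cdot\pa_{\bar\nu}Z=\se\cdot(\pa_{\bar\nu}S)\se=\pa_s(\se\cdot\pa_{\bar\nu}B)-2\kappa S_{\se\se}.
\]
Since $2S_{\se\bar\nu}=\se\cdot\pa_{\bar\nu}B+\bar\nu\cdot\pa_sB$ and $B\cdot\bar\nu=V$, the sum of these is
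\[
\dv Z=-\pa_s(\bar\nu\cdot\pa_sB)-\kappa\,\se\cdot\pa_sB=-V_{ss}-\kappa^2V+(B\cdot\se)\kappa_s .
\]
By \eqref{kappa} and \eqref{HS}, $\tau_{kl}\dv Z=(\pa_t+B\cdot\na)(p_k-p_l)$, as required.
\end{proof}

\subsection{The slip}

\begin{proposition}\label{prop:slip}
If a limit state has $\cY\le\eta_1$, then for every species $k$
\[
\Big|\int_{E_k}u\cdot w_k\Big|\le C\cY+C\sqrt\cY\,\|u\|_{L^2(\Omega)} .
\]
\end{proposition}

\begin{proof}
\noindent{\bf Step 1:} Localization.
Take finitely many smooth functions $\varphi$ that add up to $1$ on a fixed neighborhood of the closure of $\bar E_k$. Each is supported either in $\frac14Q$ for a chart $Q$ or compactly in $\bar E_k$. The part of $E_k$ outside this neighborhood has area at most $C\cX^2$. So it suffices to prove the bound for each field
\[
w=\varphi w_k+\Psi_k\na^\perp\varphi .
\]
This field is bounded and satisfies $|\na w|\le Cr^{\beta-1}\in L^2$. In $\bar E_k$ it equals $\na^\perp\Psi$, where $\Psi=\varphi\Psi_k$.

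We will find an open set $U$, and a function $\tilde\Psi$ that vanishes outside $U$ and has $|\na\tilde\Psi|\le C$, such that
\begin{equation}\label{U}
\mu(U)+|(U\triangle E_k)\cap\operatorname{supp}w|+\|w-\na^\perp\tilde\Psi\|_{L^2(U)}^2\le C\cY,\qquad |U\setminus E_k|\le C\cY .
\end{equation}
The field $j+\na p_k$ equals $u$ on $E_k$ and differs from it by a bounded field elsewhere. So Proposition \ref{prop:curl} with $p=p_k$ and \eqref{U} give the result.

If $\varphi$ is compactly supported in $\bar E_k$, we take $\tilde\Psi=\Psi$ and a fixed $U\Subset\bar E_k$ that contains the support. Then \eqref{U} follows from Lemma \ref{lem:struct}. We turn to a chart $Q$ centered at a junction. The other charts are treated in the same way, with $s_0=0$ and with $\mathfrak a$ integrated over all $s$.

\medskip\noindent{\bf Step 2:} Approximation by a Lipschitz graph.
We use the notation of the proof of Lemma \ref{lem:struct}. Let $s$ be regular with $|s|>\delta$, and let its jump point belong to $\Sigma_{kl}$. Except for a set of $s$ of measure $C\cX$, this point lies in $N_\delta(\bar\Sigma_{kl})$. Then $\bar\Sigma_{kl}\cap2Q$ is the half of the graph on the side of $s$, so $|\mathfrak a(s)|\le C\st$. Hence $\int_{|s|>\delta}\mathfrak a^2\le C\cX$.

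Let $b_1(s)=\int_0^s\mathfrak a\,\mathbf 1_{\{|s'|>\delta\}}\,ds'$. By \eqref{Db},
\[
b=b_1+c_\pm+O(\cX)\qquad\text{a.e. on }\pm s>\delta
\]
for two constants $c_\pm$. Averaging against a fixed bump gives $|c_\pm|\le C\delta$.

The difference between $c_+$ and $c_-$ corresponds to a horizontal displacement of the corner. Choose $s_0=O(\delta)$ such that $c_*=c_\pm+s_0\bar y'(0^\pm)$ does not depend on the sign. Define
\[
\tilde b(s)=c_*+b_1(s)+s_0\big(\bar y'(s)-\bar y'(0^\pm)\big)+C_1\cY\qquad\text{for }\pm s\ge0 .
\]
This function is Lipschitz, and $|\tilde b|\le C\delta$, $|\tilde b'|\le C$ and $\int|\tilde b'|^2\le C\cY$. For $C_1$ large, Taylor's formula gives
\begin{equation}\label{graph}
0\le\big(\bar y(s-s_0)+\tilde b(s)\big)-\big(\bar y(s)+b(s)\big)\le C\cY\qquad\text{for a.e. }|s|>C\delta .
\end{equation}

\medskip\noindent{\bf Step 3:} The set $U$.
Let $\Theta(s,y)=(s-s_0,\,y-\tilde b(s))$. For a large constant $K$, set
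\[
U=\big(\tfrac12Q\cap\Theta^{-1}(\bar E_k)\big)\setminus\overline{D_{K\delta}(0)} .
\]
By \eqref{graph}, the jump point of a regular slice with $|s|>C\delta$ is not in $U$. By Lemma \ref{lem:struct}(i), the jump points with $|s|\le C\delta$ lie in $D_{K\delta}(0)$, except for a set of length $C\cX$. With \eqref{irreg} and \eqref{graph}, we get
\[
\cH^1(\pa^*E_k\cap U)\le C\cX,\qquad |U\triangle(E_k\cap\tfrac12Q)|\le C\cY .
\]
Now let $l,n\ne k$. We have $U\subset N_{C\delta}(\bar E_k)$, and the third arc leaves $\bar E_k$ at a positive angle. So $U$ does not meet $N_\delta(\bar\Sigma_{ln})$ if $K$ is large, and $\cH^1(\Sigma_{ln}\cap U)\le C\cX$. Hence $\mu(U)\le C\cX$.

Finally, let $\zeta$ vanish on $D_{K\delta}(0)$, equal $1$ outside $D_{2K\delta}(0)$ and satisfy $|\na\zeta|\le C/\delta$. Set $\tilde\Psi=\zeta\cdot(\Psi\circ\Theta)$. This function vanishes outside $U$. It is uniformly Lipschitz because $\Psi\circ\Theta=O(\delta)$ on $D_{2K\delta}(0)$. That disc has area at most $C\cY$, and on the rest of $U$
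\[
|\na^\perp\tilde\Psi-w|\le C|\tilde b'|+|w\circ\Theta-w|\le C|\tilde b'|+C\delta\,r^{\beta-1}.
\]
This proves \eqref{U}.
\end{proof}

\section{Convergence of the gradient flow: Proof of Theorem \ref{thm:main}}
We work along an arbitrary sequence $\eps\to0$, with $\delta_0\le1$ and $M=\cE^0(\bar\rho(0))+2$. All sums run over the species.

\medskip\noindent{\bf Step 1:} The relative energy.
Let $\mathsf E_\eps(t)=\cE^\eps(\vec\rho^{\,\eps}(0))-\int_0^t\cD_\eps$. By \eqref{EDI}, $\mathsf E_\eps(t)\ge\cE^\eps(\vec\rho^{\,\eps}(t))$. Let $z_k=\rho_k^\eps/\theta_k-\bar\chi_k$ and define
\[
H_\eps(t)=\mathsf E_\eps(t)-\cE^0(\bar\rho(t))-\sum_k\int z_kp_k+\Lambda\sum_k\|z_k\|_{H^{-3}}^2,\qquad H(t)=\limsup_{\eps\to0}H_\eps(t).
\]
The function $H$ is bounded and measurable, and $H(0)\le C\delta_0$. By Proposition \ref{prop:coer}, every subsequential limit $(E,\mu)$ at time $t$ satisfies
\begin{equation}\label{HY}
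c\,\cY\le H(t).
\end{equation}
In particular $H\ge0$.

It follows from \eqref{HS} that
\[
\frac d{dt}\cE^0(\bar\rho)=-\sum_k\int_{\bar E_k}\theta_k|\bar v_k|^2,\qquad \frac d{dt}\int_{\bar E_k}p_k=\int_{\bar E_k}\big(\pa_tp_k-\theta_k|\bar v_k|^2\big).
\]
By the continuity equations, $H_\eps$ is absolutely continuous, and for a.e. $t$
\begin{equation}\label{dH}
H_\eps'=-\cD_\eps+\sum_k\int\big(j_k^\eps\cdot\bar v_k-z_k\pa_tp_k\big)+2\Lambda\sum_k\int\Big(\frac{j_k^\eps}{\theta_k}-\bar\chi_k\bar v_k\Big)\cdot\na(1-\Delta)^{-3}z_k .
\end{equation}
We have $\|\na(1-\Delta)^{-3}z_k\|_\infty\le C\|z_k\|_{H^{-3}}$ and $\|j_k^\eps\|_{L^1}^2\le C\cD_\eps$. Therefore
\begin{equation}\label{crude}
H_\eps'\le C-\tfrac12\cD_\eps .
\end{equation}

\medskip\noindent{\bf Step 2:} The estimate at a fixed time.
We claim that for a.e. $t$
\begin{equation}\label{key}
\limsup_{\eps\to0}H_\eps'(t)\le C\omega(H(t)).
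\end{equation}
Take a subsequence that realizes the left side. By \eqref{crude}, we may assume that $\cD_\eps(t)$ is bounded. We extract a limit state and weak limits $j_k$ of $j_k^\eps(t)$. By lower semicontinuity, $j_k$ vanishes outside $E_k$, so $j_k=\chi_kj$. For the same reason,
\[
\liminf\cD_\eps(t)\ge\sum_k\int_{E_k}\frac{|j|^2}{\theta_k}.
\]
If $\cY>\eta_1$, then \eqref{key} follows from \eqref{crude} and \eqref{HY}.

Let $\cY\le\eta_1$. On $E_k$ we have $j=u+\theta_k\bar v_k$. By Lemma \ref{lem:struct}(ii), the limit of the last sum in \eqref{dH} is at most $C(\|u\|_{L^2}+\sqrt\cY)\sqrt\cN$. Writing $\bar v_k=B+w_k$, we get
\begin{align*}
\limsup H_\eps'(t)\le{}&-\sum_k\int_{E_k}\frac{|u|^2}{\theta_k}-\Big(\int u\cdot B+\sum_k\int(\chi_k-\bar\chi_k)\pa_tp_k\Big)\\
&-\sum_k\int_{E_k}u\cdot w_k+C\sqrt\cY\,\|u\|_{L^2}+C\cY .
\end{align*}
By Propositions \ref{prop:B} and \ref{prop:slip} and Young's inequality, the right side is at most $C\omega(\cY)$. With \eqref{HY}, this proves \eqref{key}.

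\medskip\noindent{\bf Step 3:} Stability.
By \eqref{crude}, Fatou's lemma applies, and \eqref{key} gives
\[
H(t)\le C\delta_0+C\int_0^t\omega(H).
\]
Osgood's lemma yields $H(t)\le C\delta_0^{\exp(-Ct)}$. Lemma \ref{lem:struct}(ii) gives $|E_k\triangle\bar E_k|^2\le C\cY$, and this bound is trivial when $\cY>\eta_1$. Together with \eqref{HY}, this proves the last statement of the theorem.

\medskip\noindent{\bf Step 4:} Proof of (i)--(iii).
Let $\delta_0=0$. For every $t$ we have $\vec\rho^{\,\eps}(t)\to\bar\rho(t)$. Since the sequence was arbitrary, also $H_\eps(t)\to0$. The curves $\vec\rho^{\,\eps}$ are equicontinuous in $H^{-3}$. So if $t_\eps\to t$, the compactness recalled in Section \ref{sec:states} gives $\vec\rho^{\,\eps}(t_\eps)\to\bar\rho(t)$ in $L^m$. This is (i).

The monotone functions $\mathsf E_\eps$ converge pointwise to the continuous function $\cE^0(\bar\rho)$, and hence uniformly. This gives the upper bound in (ii). The lower bound follows from (i) and $\mu\ge\mu_E$.

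It also follows that $\int_0^T\cD_\eps\to\bar\cD:=\sum_k\iint\theta_k\bar\chi_k|\bar v_k|^2$. Now let $j_k$ be weak space-time limits of $j_k^\eps$. They vanish outside $\bar E_k$ and solve $\theta_k\pa_t\bar\chi_k+\dv j_k=0$. Testing with $p_k$ gives
\[
\sum_k\iint j_k\cdot\bar v_k=\bar\cD,\qquad\text{and hence}\qquad\sum_k\iint\frac{|j_k|^2}{\theta_k}\ge\bar\cD .
\]
So each of the two terms of $\int_0^T\cD_\eps$ has lower limit at least $\bar\cD/2$. Therefore $\sum_k\iint|j_k^\eps|^2/\rho_k^\eps\to\bar\cD$. Expanding the square gives (iii).\qed

\section{Applications to the DAH: Proof of Theorem \ref{thm:DAH}}
We write $\gamma=\alpha_{12}$.

\subsection{Weak cross-adhesion: Theorem \ref{thm:DAH}(i)--(ii)}
For small $|\gamma|$ the vectors $q_1,q_2$ are independent, and we write $\psi=\phi_1q_1+\phi_2q_2$. The profile energy becomes
\[
I_\gamma(\phi)=\int\tfrac12\phi'\cdot A\phi'+h_\gamma(\phi),\qquad h_\gamma(\phi)=\tfrac12\phi\cdot A\phi-\max_{k=1,2}F\big((A\phi)_k-a_k\big).
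\]
The zeros $0,\theta_1\vec e_1,\theta_2\vec e_2$ of $h_\gamma$ are nondegenerate and do not depend on $\gamma$, and $h_\gamma$ grows quadratically. So $h_\gamma/h_0\to1$ uniformly as $\gamma\to0$, and $I_\gamma=(1+o(1))I_0$. Thus the tensions are continuous at $\gamma=0$, and optimal profiles for $\gamma\to0$ form minimizing sequences for $I_0$. By Lemma \ref{lem:prof}(i), they are bounded in $C^{1,1}$.

Let $F_k=F(\alpha_{kk}\phi_k-a_k)$ and $W_k(\phi_k)=\frac12\alpha_{kk}\phi_k^2-F_k\ge0$. Then $h_0=W_1+W_2+\min(F_1,F_2)$. Hence at $\gamma=0$
\[
\tau_{0k}=\int_0^{\theta_k}\sqrt{2\alpha_{kk}W_k},\qquad \tau_{12}=\tau_{01}+\tau_{02}.
\]
So the strict triangle inequalities for the pairs $(0,1)$ and $(0,2)$ hold for small $|\gamma|$.

Along an optimal profile from $\alpha_1$ to $0$ we have $\int\frac12\alpha_{22}\phi_2'^2+W_2=o(1)$. So $\phi_2\to0$ uniformly, $g_2<0$, and species $2$ is never active. By Lemma \ref{lem:prof}(ii), the pair $(0,1)$ is clean. The same argument applies to $(0,2)$, which proves (i).

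Let $\gamma>0$ be small. The inequality $\tau_{12}<\tau_{10}+\tau_{02}$ is part of \cite[Theorem 1.2(ii)]{JM}. Consider an optimal profile from $\alpha_1$ to $\alpha_2$. It solves $-\phi''+\phi=\vec\rho$ with $\vec\rho\ge0$, so
\[
(\phi\pm\phi')(y)=\int_0^\infty e^{-t}\vec\rho(y\pm t)\,dt .
\]
These vectors have nonnegative entries, with $(\phi-\phi')_1>0$ and $(\phi+\phi')_2>0$. By equipartition,
\[
2F(g)=|\psi|^2-|\psi'|^2=(\phi-\phi')\cdot A(\phi+\phi')>0 .
\]
So the vacuum is never active. Next, since the profiles are minimizing for $I_0$,
\[
\int\big(\sqrt{\alpha_{11}}\,\phi_1'+\sqrt{2W_1}\big)^2+\big(\sqrt{\alpha_{22}}\,\phi_2'-\sqrt{2W_2}\big)^2\,dy=o(1).
\]
The integrands are equicontinuous, so they tend to $0$ uniformly. Thus $\phi_1'\le o(1)$ and $\phi_2'\ge-o(1)$. At a zero of $g_1-g_2$ the profile is away from the wells, so $|\phi'|\ge c$. There
\[
(g_1-g_2)'=\alpha_{11}\phi_1'-\alpha_{22}\phi_2'+o(1)<0 .
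\]
Hence $g_1-g_2$ has exactly one zero, and the pair $(1,2)$ is clean.\qed

\subsection{Strong cross-adhesion: Theorem \ref{thm:DAH}(iii)}
Choose orthonormal coordinates $\psi=(X,Y)$ in which $q_k=(c_k,b)$ with $c_1>c_2$ and $b\ge0$. Since $c_2(c_1-c_2)=\gamma-\alpha_{22}\ge0$, we have $c_2\ge0$. As $\theta_1>\theta_2$, the wells are ordered componentwise: $0\le\alpha_2\le\alpha_1$. In
\[
h=\tfrac12(X^2+Y^2)-F\big(bY+\max_{k=1,2}(c_kX-a_k)\big)
\]
the maximum is nondecreasing in $X$ and $F$ is convex. So $h$ is submodular. With componentwise minimum and maximum,
\begin{equation}\label{sub}
I(\psi\wedge\tilde\psi)+I(\psi\vee\tilde\psi)\le I(\psi)+I(\tilde\psi).
\end{equation}

Take $\tilde\psi\equiv\alpha_2$. For curves from $\alpha_1$ to $0$, \eqref{sub} recovers the identity $\tau_{01}=\tau_{02}+\tau_{21}$ of \cite{JM}. This gives the strict triangle inequalities for the pairs $(0,2)$ and $(1,2)$.

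If $\psi$ is optimal from $\alpha_2$ to $0$, then $\psi\wedge\alpha_2$ has the same endpoints. So $I(\psi\vee\alpha_2)=0$, that is, $\psi\le\alpha_2$. The function $g_1-g_2$ depends only on $X$, is increasing, and is negative at $\alpha_2$. Hence species $1$ is never active, and $(0,2)$ is clean by Lemma \ref{lem:prof}(ii).

If $\psi$ is optimal from $\alpha_1$ to $\alpha_2$, the same argument gives $\psi\ge\alpha_2$. So $g_2>0$ and the vacuum is never active. By Lemma \ref{lem:prof}(iii), all zeros of $g_1-g_2$ are simple. Let $y$ and $y+t$ be two of them, so that $X(y)=X(y+t)$. By \eqref{sub}, $\psi\wedge\psi(\cdot+t)$ is optimal, and hence $C^1$. This forces $X'(y)=X'(y+t)$. Consecutive simple zeros have derivatives of opposite signs, so there is only one zero. Thus $(1,2)$ is clean.\qed

\appendix
\section{Existence of solutions}\label{app}
Fix $\eps$ and an initial datum in $L^m$. By \cite[Appendix A]{JM}, a subsequence of the minimizing movement scheme converges to a curve $\vec\rho$ with fluxes $j_k$ that satisfy the continuity equations and \eqref{flux}. The energy inequality stated there contains only the first term of $\cD_\eps$. We recover the second term by De Giorgi's argument.

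Let $\vec\rho^{\,n}$ and $j_k^n$ be the piecewise constant interpolants of the scheme, and let $\tilde\rho^{\,n}$ be the variational interpolants. At each time, both $\vec\rho^{\,n}$ and $\tilde\rho^{\,n}$ converge weakly to $\vec\rho$. By \cite[Sections 3.1--3.2]{AGS},
\[
\cE^\eps(\vec\rho^{\,n}(t))+\frac12\sum_k\int_0^t\!\!\int\frac{|j_k^n|^2}{\rho_k^n}+\frac12\int_0^t|\pa\cE^\eps|^2(\tilde\rho^{\,n})\le\cE^\eps(\vec\rho(0))
\]
at the grid times, where $|\pa\cE^\eps|$ is the metric slope.

Let $J[\vec\rho]$ denote the distribution $j$ defined by \eqref{flux}. Transporting all species along the same field $\zeta\in C_c^\infty(\Omega)^2$ gives
\[
|\langle J[\vec\rho],\zeta\rangle|\le|\pa\cE^\eps|(\vec\rho)\Big(\int\rho|\zeta|^2\Big)^{1/2},\qquad\text{and hence}\qquad\int\frac{|J[\vec\rho]|^2}\rho\le|\pa\cE^\eps|^2(\vec\rho).
\]
The functional $\int|J|^2/\rho$ is weakly lower semicontinuous on sets of bounded energy. Indeed, along a sequence on which it is bounded, the $\na\phi_l$ converge uniformly and $\rho^m$ is bounded in $W^{1,1}$. So $\rho^m$ converges in $L^1$ and $J$ converges in distributions, and we conclude by the convexity of $(\rho,J)\mapsto|J|^2/\rho$. Fatou's lemma now gives \eqref{EDI}.

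\end{document}
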